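\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\eqp}{\stackrel{\log}{=}}
\newcommand{\gep}{\stackrel{\log}{\ge}}
\newcommand{\lep}{\stackrel{\log}{\le}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Common information of a polynomial and its evaluation point,\\ with applications to secret keys of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}
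\maketitle

\begin{abstract}
We study the materialization of the mutual information between a typical polynomial $y$ of fixed degree $d$ over a prime field and a typical point $x$ on its graph. Suppose that a condition $w$ decreases this mutual information but does not make either of $x,y$ simple given the other. We prove that then $C(x|y,w)+C(y|x,w)/d\le I(x:y|w)$, with logarithmic precision. For these pairs, the result implies both non-extractability theorems of Caillat-Grenier, Romashchenko, and Zyavgarov. It also extends their lower bound for secret key agreement from keys of maximal size to keys of all sizes, with private randomness allowed. The resulting trade-off between the key and the communication is exact for $d=1$, and it is the best linear trade-off for every $d$. The main tool is a bound of Pach--Sharir type for incidences between points and polynomials in positive characteristic, which extends Lewko's recent Szemer\'edi--Trotter theorem from lines to all degrees.
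\end{abstract}

\section{Introduction}

Two objects can be strongly correlated without having any part in common. G\'acs and K\"orner~\cite{gk} and Wyner~\cite{wyner} made this observation precise by comparing mutual information with several versions of \emph{common information}. In the language of Kolmogorov complexity, the general question is how the complexities of $x$, $y$, and $(x,y)$ can change when a third string $w$ is put in the condition. If the mutual information is a common part of $x$ and $y$, then some $w$ removes it and leaves everything else intact. For other pairs, $w$ can decrease $I(x:y)$ only by revealing much more than it removes.

The probabilistic method gives pairs for which this overhead is very large~\cite{muchnik,razenshteyn}, but such pairs come from graphs with no known efficient description. The standard concrete example, due to An.~Muchnik~\cite{muchnik,cmrsv}, is a line and a point on it in a finite plane. Caillat-Grenier, Romashchenko, and Zyavgarov~\cite{crz} considered, more generally, a polynomial $y$ of degree at most $d$ and a point $x$ on its graph. Over a field with about $2^n$ elements, a typical pair has
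\[
C(x|y)\approx n,\qquad C(y|x)\approx dn,\qquad I(x:y)\approx n.
\]
Put $\alpha=I(w:x|y)$, $\gamma=I(w:y|x)$, and $\beta=I(x:y)-I(x:y|w)$. Leave aside the degenerate cases $\beta\le0$, $\alpha\ge n$, and $\gamma\ge dn$. Then Theorem~1 of~\cite{crz}, proved by counting common neighbors, gives $\alpha\ge\beta$. The spectral argument behind Theorem~2 of~\cite{crz} gives $\alpha+\gamma\ge n$. Neither inequality implies the other.

Our main result (Theorem~\ref{th:main}) states that over a prime field, for every fixed $d$, both can be replaced by the stronger inequality
\begin{equation}\label{eq:intro}
\alpha+\gamma/d\ \ge\ n+\beta .
\end{equation}
Some assumption on the field is necessary, since \eqref{eq:intro} fails for quadratic extensions (see Remark~\ref{rem:subfield}).

\smallskip

The combinatorial core of the proof is an incidence theorem (Theorem~\ref{th:inc}). In characteristic $p$, the number of incidences between $M$ points and $N$ polynomials of degree at most $d$ is
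\[
O\Big(M^{\frac{d+1}{2d+1}}N^{\frac{2d}{2d+1}}+M+N+\frac{MN}{p}\Big).
\]
Over the reals, without the last term, this is a theorem of Pach and Sharir~\cite{ps}; see~\cite{ssz} for the complex plane. In positive characteristic, the case $d=1$ was recently proved by Lewko~\cite{lewko} and, for prime fields, by Miao and Xie~\cite{mx}. Thus, for $d=1$ our lower bounds are consequences of their work. Le Quang-Ham~\cite{le} extended Lewko's method to two-parameter families of curves, and Tamo~\cite{tamo} gave spectral bounds for points and polynomials. To our knowledge, the bound above is new in positive characteristic for all $d\ge2$.

From Lewko we borrow the idea of adding the parameters of a curve as new variables, of much lower degree than the plane variables, and differentiating along the curves. Related liftings appear in~\cite{esz}. For lines, the argument can be finished by B\'ezout's theorem in a plane. For $d\ge2$ the polynomials may concentrate on subvarieties of any dimension, whose degrees may exceed $p$. We handle these subvarieties by comparing upper and lower bounds for Hilbert functions~\cite{chardin,cp}. This technique comes from Diophantine geometry, see, e.g.,~\cite{av}; for its use in incidence geometry, see~\cite{walsh}.

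\smallskip

\emph{Application.}
In secret key agreement~\cite{ac,maurer,rz}, Alice holds $x$, Bob holds $y$, and they talk over a public channel to obtain a common string that is random given the transcript. A key of the maximal size $n$ can be obtained if Alice alone sends $n$ bits, or if Bob alone sends $dn$ bits. Theorem~4 of~\cite{crz} shows that one of these two costs must be paid, but only when the key has the maximal size.

For shorter keys, the known results concern $d=1$. G\"urp{\i}nar and Romashchenko~\cite{gr} proved that the total communication is at least $n$. Romashchenko~\cite{rom}, using the incidence bound of~\cite{sdz}, proved that over a prime field two parties who send $n/2$ bits each cannot obtain a key longer than $3n/7$.

We obtain a bound for all degrees and all key sizes (Theorem~\ref{th:key}). Let Alice send $a$ bits, let Bob send $b$ bits, and let the key have a superlogarithmic size $k$. Then $a\ge C(x|y)$, or $b\ge C(y|x)$, or
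\begin{equation}\label{eq:intro-key}
\frac{a}{C(x|y)}+\frac{b}{C(y|x)}\ \ge\ 1+\frac{k}{I(x:y)} .
\end{equation}
For $k=I(x:y)$ we recover the conclusion of~\cite[Theorem~4]{crz}. If each party sends half of its one-way cost, the key has size $O(\log n)$, in place of $3n/7$. An explicit protocol (Proposition~\ref{p:protocol}) shows that \eqref{eq:intro-key} is exact for $d=1$, and that for every $d$ no stronger linear inequality can replace it. We do not determine the exact trade-off for $d\ge2$, which may be non-linear.

\smallskip

\emph{The probabilistic setting.}
The bound carries over to one-shot key agreement from a uniformly random pair (Corollary~\ref{cor:shannon}). The region that it describes is not convex. In this respect it differs from the extension profiles of random variables studied by Matveev and Romashchenko~\cite{mr}, which are always convex.

\smallskip

Section~\ref{s:prelim} collects the definitions and the algebraic tools. Section~\ref{s:inc} contains the proof of the incidence theorem, and Section~\ref{s:ineq} converts it into the main information inequality. Sections~\ref{s:key} and~\ref{s:shannon} treat key agreement in the algorithmic and the probabilistic frameworks. One lemma of commutative algebra is proved in the Appendix.

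\subsection{Notation}

\begin{itemize}
\item The degree $d\ge1$ is fixed, and constants in $O(\cdot)$ may depend on it.
\item $C(x)$ and $C(x|y)$ are the plain and the conditional Kolmogorov complexity, see~\cite{suv}; $H$ is Shannon's entropy.
\item $I(x:y|z):=C(y|z)-C(y|x,z)$, and $I(x:y)$ is the same quantity with empty $z$.
\item For a set $P\subset\F^2$ and a set $\cF$ of univariate polynomials over $\F$, we write $\inc(P,\cF)$ for the number of pairs $((\xi,\eta),f)\in P\times\cF$ with $f(\xi)=\eta$.
\item $Z(\cG)$ is the set of common zeros of a family $\cG$ of polynomials.
\end{itemize}
All inputs, transcripts, keys, and auxiliary strings have length $\mathrm{poly}(n)$. The signs $\lep$, $\gep$, $\eqp$ denote relations that hold up to an additive $O(\log n)$. We use the chain rule $C(x,y)\eqp C(x)+C(y|x)$ without comment.

\section{Preliminaries}\label{s:prelim}

We first recall the setting of~\cite{crz}, specialized to prime fields.

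\begin{example}\label{e:poly}
Let $p$ be the least prime above $2^n$, so that $p<2^{n+1}$. The bipartite graph $G=(L,R;E)$ has $L=\F_p^2$, and $R$ is the set of polynomials of degree at most $d$ over $\F_p$. A point $x=(x_1,x_2)$ is adjacent to a polynomial $y$ when $y(x_1)=x_2$. Thus $|L|=p^2$, $|R|=p^{d+1}$, and $|E|=p^{d+2}$. (Any other prime of this size can be used if it is added to the condition in all complexities.)
\end{example}

\begin{definition}\label{d:typical}
Let $m\le\mathrm{poly}(n)$. The graph $\bar G$ has the parts $L\times\{0,1\}^m$ and $R\times\{0,1\}^m$. Two vertices $\bar x=(x,\omega_x)$ and $\bar y=(y,\omega_y)$ are adjacent when $(x,y)\in E$. An edge of $\bar G$ is \emph{typical} if
\[
C(\bar x)\eqp 2n+m,\qquad C(\bar y)\eqp(d+1)n+m,\qquad C(\bar x,\bar y)\eqp(d+2)n+2m.
\]
\end{definition}

The strings $\omega_x,\omega_y$ model private random bits, and $m=0$ gives back $G$. By counting short programs, all but a $1/n$ fraction of the edges are typical.

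\smallskip

Next, we turn to varieties in $\F^N$, where $\F$ is algebraically closed. The degree of a union of irreducible varieties of the same dimension is the sum of their degrees. We use \emph{B\'ezout's inequality} in the following form. If $W$ is irreducible of dimension $e$ and a polynomial $Q$ does not vanish identically on $W$, then all components of $W\cap Z(Q)$ have dimension $e-1$, and their total degree is at most $\deg W\cdot\deg Q$.

\begin{definition}
For an ideal $J$ of polynomials in $N$ variables, its \emph{Hilbert function} $h(J;\nu)$ is the dimension of the space of polynomials of degree at most $\nu$ taken modulo $J$. For a set $V\subset\F^N$, we write $h(V;\nu)$ for the Hilbert function of the ideal of all polynomials vanishing on $V$.
\end{definition}

In other words, $h(V;\nu)$ is the number of independent linear conditions imposed by vanishing on $V$. In particular, $h(V\cup V';\nu)\le h(V;\nu)+h(V';\nu)$.

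\begin{lemma}[Chardin~\cite{chardin}]\label{l:upper}
If all components of a variety $V$ have dimension $e$, then
\[
h(V;\nu)\le\deg V\cdot\binom{\nu+e}{e}.
\]
\end{lemma}

The next lemma is a version of a lower bound of Chardin and Philippon~\cite{cp}. Recall that the \emph{length} of a $\fp$-primary ideal $\fq$ in a polynomial ring $S$ is the length of the ring $S_\fp/\fq S_\fp$.

\begin{lemma}\label{l:lower}
Let $\cG$ be a set of polynomials of degree at most $D$ in $N$ variables. Let $W_1,\dots,W_s$ be distinct $e$-dimensional irreducible components of $Z(\cG)$, with prime ideals $\fp_1,\dots,\fp_s$. For each $i$, let $\fq_i\supset\cG$ be a $\fp_i$-primary ideal of length $\ell_i$. Then for $\nu\ge ND$
\[
h(\fq_1\cap\dots\cap\fq_s;\nu)\ \ge\ \Big(\sum_i\ell_i\deg W_i\Big)\binom{\nu-ND+e}{e}.
\]
\end{lemma}

\noindent A proof valid in every characteristic is given in the Appendix.

\section{Incidences between points and polynomials}\label{s:inc}

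\begin{theorem}\label{th:inc}
Let $\F$ be a field of characteristic $p$, where $p=\infty$ stands for characteristic zero. For every finite $P\subset\F^2$ and every finite set $\cF$ of polynomials of degree at most $d$ over $\F$,
\[
\inc(P,\cF)=O\Big(|P|^{\frac{d+1}{2d+1}}|\cF|^{\frac{2d}{2d+1}}+|P|+|\cF|+\frac{|P|\,|\cF|}{p}\Big),
\]
with a constant that depends only on $d$.
\end{theorem}

Call a polynomial \emph{$r$-rich} if its graph contains at least $r$ points of $P$. We deduce the theorem from a bound on the number of rich polynomials. Throughout this section,
\[
B:=12d(d+2)^2(4d+1)^d,\qquad c_0:=6d(2B)^{d+2}.
\]

\begin{proposition}\label{p:rich}
Let $r$ be an integer with $2d\le r\le2\sqrt{d|P|}$ and $|P|/r\le p/c_0$. If all polynomials in $\cF$ are $r$-rich, then
\[
|\cF|=O\big(|P|^{d+1}/r^{2d+1}\big).
\]
\end{proposition}

Since $d+1$ points determine a polynomial, there is a trivial bound $O((|P|/r)^{d+1})$, and we must gain a factor of $r^d$. To do so, we represent each polynomial by $r^d$ curves in a space of dimension $d+2$. Then we cut this space down to the curves by $d+1$ successive equations of degree $O(|P|/r)$, and count the curves by B\'ezout's inequality. The next equation comes from interpolation when the current variety is invariant under a certain flow, and from differentiating known equations when it is not.

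\subsection{Polynomials as trajectories of a flow}

In the proof of Proposition~\ref{p:rich} we may assume that $\F$ is algebraically closed and that $\cF$ is non-empty, so $r\le|P|$. Note also that $r\le4d|P|/r<p$. Adding a fixed polynomial $g$ to all members of $\cF$ and moving each point $(\xi,\eta)$ to $(\xi,\eta+g(\xi))$ preserves incidences. Hence we may assume that all $d+1$ coefficients of every $f\in\cF$ are non-zero.

We work in $\F^{d+2}$ with coordinates $X,Y$, and $U=(U_1,\dots,U_d)$. Let
\[
\varphi(X,U):=\sum_{i=1}^dU_i^{\,r}X^i .
\]
A \emph{trajectory} is the image of a map
\[
\tau(T)=(T,\ c+\varphi(T,u),\ u),\qquad\text{where } c\in\F,\ u\in\F^d.
\]
Trajectories are irreducible curves, and they partition the space. We call a trajectory \emph{marked} if the polynomial $c+\varphi(T,u)$ belongs to $\cF$. As $r<p$, each non-zero element of $\F$ has $r$ distinct roots of order $r$. Therefore, there are exactly $r^d|\cF|$ marked trajectories.

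The trajectories are the orbits of the flow
\[
\Phi_s(X,Y,U):=\big(X+s,\ Y+\varphi(X+s,U)-\varphi(X,U),\ U\big),
\]
which corresponds to the derivation
\[
\delta:=\frac{\partial}{\partial X}+\frac{\partial\varphi}{\partial X}\cdot\frac{\partial}{\partial Y}.
\]
For every polynomial $Q(X,Y,U)$ and every trajectory $\tau$ we have
\begin{equation}\label{eq:basic}
\frac{\mathrm d}{\mathrm dT}\,Q(\tau(T))=(\delta Q)(\tau(T)),\qquad
\deg_TQ(\tau(T))\le d\deg Q,\qquad
\deg\delta Q\le\deg Q+2r.
\end{equation}
In particular, if $Q$ vanishes on a trajectory, then so does $\delta Q$.

\begin{definition}
An irreducible variety $W\subset\F^{d+2}$ is \emph{invariant} if it is a union of trajectories. Its \emph{weight} is
\[
\wt(W):=\begin{cases}\deg W&\text{if $W$ is invariant,}\\ 4\deg W&\text{otherwise.}\end{cases}
\]
The weight of a union of irreducible varieties of the same dimension is the sum of their weights.
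\end{definition}

\subsection{Two estimates in terms of the weight}

The first estimate says that it is cheap to vanish on the marked trajectories inside a variety.

\begin{lemma}\label{l:cheap}
Let $D\ge\max\{r,|P|/r\}$ be an integer, and assume that $\nu:=BD<p$. Let $V\subset\F^{d+2}$ be a variety whose components all have dimension $e\ge2$, and let $\Gamma\subset V$ be a union of marked trajectories. Then
\[
h(\Gamma;\nu)\le\frac{\wt(V)}4\binom{\nu+e}{e}.
\]
\end{lemma}

\begin{proof}
By subadditivity, we may assume that $V$ is irreducible. If $V$ is not invariant, the claim follows from Lemma~\ref{l:upper}. So let $V$ be invariant.

For $\xi\in\F$, the section $V\cap\{X=\xi\}$ is the image of $V$ under the polynomial map that slides each point along its trajectory to the hyperplane $X=\xi$. Hence this section is irreducible. It has dimension $e-1$ and degree at most $\deg V$.

Call a point $(\xi,\eta)\in P$ \emph{exceptional} if $Y=\eta$ on the whole section, i.e., if every trajectory in $V$ passes over $(\xi,\eta)$. There are at most $d$ exceptional points. Indeed, they have distinct abscissas, so $d+1$ of them would determine the polynomial $c+\varphi(T,u)$. Then $V$ would consist of finitely many trajectories, contrary to $e\ge2$. For a non-exceptional point, the set
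\[
V_{\xi,\eta}:=V\cap\{X=\xi,\ Y=\eta\}
\]
is empty or has pure dimension $e-2$, and its degree is at most $\deg V$.

Let $\kappa:=\lfloor2d\nu/r\rfloor+1$. Then $\kappa\le3d\nu/r$ and $\kappa\le\nu+1\le p$. On a polynomial $Q$ of degree at most $\nu$ we impose the conditions
\begin{equation}\label{eq:conditions}
\delta^jQ=0\ \text{ on }V_{\xi,\eta}\qquad\text{for all $0\le j<\kappa$ and all non-exceptional $(\xi,\eta)\in P$.}
\end{equation}
They force $Q$ to vanish on $\Gamma$. Indeed, a marked trajectory $\tau$ in $V$ passes over at least $r-d\ge r/2$ non-exceptional points. By \eqref{eq:basic} and since $\kappa\le p$, each of them gives a root of $Q(\tau(T))$ of multiplicity at least $\kappa$. But $\kappa r/2>d\nu\ge\deg Q(\tau(T))$.

Thus $h(\Gamma;\nu)$ is at most the number of independent conditions in \eqref{eq:conditions}. The polynomials $\delta^jQ$ in \eqref{eq:conditions} have degree at most $(4d+1)\nu$. By Lemma~\ref{l:upper},
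\begin{align*}
h(\Gamma;\nu)&\le|P|\,\kappa\,\deg V\binom{(4d+1)\nu+e-2}{e-2}\\
&\le\frac{3d\nu|P|}{r}\,(4d+1)^{e-2}\deg V\binom{\nu+e-2}{e-2}\\
&\le\frac{3d\,e^2(4d+1)^{e-2}\,|P|}{r\nu}\,\deg V\binom{\nu+e}{e}.
\end{align*}
Since $e\le d+2$ and $\nu\ge B|P|/r$, the last fraction is at most $1/4$.
\end{proof}

The second estimate says that it is expensive to vanish on a variety together with three derivatives. Notice that only the degree of the equations is compared with $p$; the degree of the variety may be much larger.

\begin{lemma}\label{l:expensive}
Let $D\ge1$ be an integer, and assume that $\nu:=BD<p$. Let $\cG$ be a set of polynomials of degree at most $D$, let $V$ be a union of $e$-dimensional components of $Z(\cG)\subset\F^{d+2}$, and put
\[
J:=\{Q:\ Q,\ \delta Q,\ \delta^2Q,\ \delta^3Q\text{ vanish on }V\}.
\]
Then
\[
h(J;\nu)\ge\frac{\wt(V)}2\binom{\nu+e}{e}.
\]
\end{lemma}

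\begin{proof}
Let $W$ be a component of $V$, with prime ideal $\fp$ and function field $\F(W)$. Since $p>3$, the formula
\[
Q\mapsto\sum_{j=0}^3\frac{(\delta^jQ)|_W}{j!}\,s^j
\]
defines a ring homomorphism into $\F(W)[s]/(s^4)$. Every element of this ring is invertible or nilpotent, so the kernel $\fq_W$ is $\fp$-primary. It contains $g^4$ for all $g\in\cG$. Clearly, $J=\bigcap_W\fq_W$.

We claim that if $W$ is not invariant, then $\fq_W$ has length at least $4$. Suppose first that $\delta\fp\subset\fp$. For $g\in\cG$, the polynomial $g\circ\Phi_s$ has degree at most $dD<p$ in $s$. So Taylor's formula applies:
\[
g\circ\Phi_s=\sum_{j=0}^{dD}\frac{\delta^jg}{j!}\,s^j .
\]
All terms on the right vanish on $W$. Hence the closure of $\bigcup_s\Phi_s(W)$ is contained in $Z(\cG)$. This closure is irreducible and contains the component $W$, so it equals $W$. Thus $W$ is invariant.

Consequently, for a non-invariant $W$ there is a $Q_0\in\fp$ with $\delta Q_0\notin\fp$. The image of $Q_0$ is an invertible multiple of $s$, so $Q_0^3\notin\fq_W$ and $Q_0^4\in\fq_W$. The ideals generated by the powers of $Q_0$ give a chain of length $4$ in the localized quotient by $\fq_W$. This proves the claim.

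Now apply Lemma~\ref{l:lower} to the family $\{g^4:g\in\cG\}$. With $\sigma:=4(d+2)D$ we get
\[
h(J;\nu)\ge\wt(V)\binom{\nu-\sigma+e}{e}\ge\wt(V)\Big(1-\frac{e\sigma}{\nu}\Big)\binom{\nu+e}{e}.
\]
It remains to note that $e\sigma\le4(d+2)^2D\le\nu/2$.
\end{proof}

\subsection{Descent on the dimension}

\begin{lemma}\label{l:descent}
There are constants $c_1,\dots,c_{d+2}$, depending only on $d$, with the following property. Let $1\le e\le d+2$, and let $D\ge\max\{r,|P|/r\}$ be an integer with $(2B)^eD<p$. Let $\cG$ be a set of polynomials of degree at most $D$, and let $V$ be a union of $e$-dimensional components of $Z(\cG)$. Let $\cM$ be a set of marked trajectories, each of which
\begin{itemize}
\item is contained in $V$, and
\item is contained in no component of $Z(\cG)$ of dimension greater than $e$.
\end{itemize}
Then $|\cM|\le c_e\wt(V)D^{e-1}$.
\end{lemma}

\begin{proof}
We use induction on $e$ and, for fixed $e$, induction on $\wt(V)$. If $e=1$, every trajectory in $\cM$ is a component of $V$, so we can take $c_1=1$. The case of empty $V$ is trivial. Now let $e\ge2$ and $V\neq\emptyset$.

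Put $\nu:=BD$. Let $\Gamma$ be the union of the trajectories in $\cM$, and let $\mathcal S$ be the space of polynomials of degree at most $2\nu$ that vanish on $\Gamma$. Let $V'$ be the union of \emph{all} $e$-dimensional components of $Z(\cG)$, whether they lie in $V$ or not, on which every member of $\mathcal S$ vanishes.

If $Q$ has degree at most $\nu$ and vanishes on $\Gamma$, then $Q,\delta Q,\delta^2Q,\delta^3Q$ vanish on $\Gamma$ and have degree at most $\nu+6r\le2\nu$. Hence they vanish on $V'$. So for the ideal $J$ that Lemma~\ref{l:expensive} associates with $V'$, we have $h(J;\nu)\le h(\Gamma;\nu)$. Lemmas~\ref{l:cheap} and~\ref{l:expensive} now give
\begin{equation}\label{eq:half}
\wt(V')\le\wt(V)/2 .
\end{equation}
We count two kinds of trajectories in $\cM$ separately.

\smallskip

\emph{Case 1: trajectories contained in $V'$.} By \eqref{eq:half} and the induction on the weight, there are at most $\frac12c_e\wt(V)D^{e-1}$ of them.

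\smallskip

\emph{Case 2: trajectories not contained in $V'$.} A vector space over an infinite field is not a finite union of proper subspaces. So there is a $Q\in\mathcal S$ that vanishes identically on no $e$-dimensional component of $Z(\cG)$ outside $V'$. Put $\cG'':=\cG\cup\{Q\}$.

Let $\tau\in\cM$ be a trajectory not contained in $V'$. A component of $Z(\cG)$ that contains $\tau$ either has dimension less than $e$, or has dimension $e$ and is cut properly by $Q$. Hence all components of $Z(\cG'')$ that contain $\tau$ have dimension at most $e-1$. On the other hand, $\tau$ lies in a component $W$ of $V$, and so in an $(e-1)$-dimensional component of $W\cap Z(Q)$. The latter must therefore be a component of $Z(\cG'')$.

Let $V''$ be the union of the components obtained in this way. By B\'ezout's inequality,
\[
\wt(V'')\le4\cdot2\nu\deg V\le8BD\wt(V).
\]
We apply the induction hypothesis for dimension $e-1$ to $\cG''$ and $V''$, with $2BD$ in place of $D$. It shows that the number of trajectories in Case~2 is at most
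\[
c_{e-1}\cdot8BD\wt(V)\cdot(2BD)^{e-2}=4c_{e-1}(2B)^{e-1}\wt(V)D^{e-1}.
\]
Adding the two bounds, we see that the lemma holds with $c_e:=8(2B)^{e-1}c_{e-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:rich}]
Let $D:=\lceil4d|P|/r\rceil$. Then $\max\{r,|P|/r\}\le D\le5d|P|/r$, and $(2B)^{d+2}D<p$ by the choice of $c_0$. Apply Lemma~\ref{l:descent} to the set of all marked trajectories, with $\cG=\emptyset$ and $V=\F^{d+2}$. Since $\wt(V)=1$, we obtain $r^d|\cF|\le c_{d+2}D^{d+1}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:inc}]
Write $M=|P|$ and $N=|\cF|$, and assume that both are positive.

List the polynomials with more than $2\sqrt{dM}$ incidences as $f_1,f_2,\dots$ Two graphs share at most $d$ points. So for $i-1\le\sqrt{M/d}$, at most $\sqrt{dM}$ of the points on $f_i$ lie on earlier graphs. More than half of its points are then new, and there are more than $\sqrt{dM}$ new ones. It follows that the list has at most $\sqrt{M/d}$ members and accounts for at most $2M$ incidences.

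Let $N_r$ be the number of $r$-rich polynomials in $\cF$. For every $r_0\ge c_0(1+M/p)$, Proposition~\ref{p:rich} gives
\[
\inc(P,\cF)\le2M+\sum_{1\le r\le2\sqrt{dM}}N_r\le2M+r_0N+O\big(M^{d+1}/r_0^{2d}\big).
\]
The theorem follows with $r_0:=\max\big\{c_0(1+M/p),\ (M^{d+1}/N)^{1/(2d+1)}\big\}$.
\end{proof}

\section{From the incidence bound to information inequalities}\label{s:ineq}

\begin{theorem}\label{th:main}
Let $(\bar x,\bar y)$ be a typical edge of the graph $\bar G$ from Definition~\ref{d:typical}, and let $w$ be a string. Put
\[
\alpha:=I(w:\bar x|\bar y),\qquad\gamma:=I(w:\bar y|\bar x),\qquad\beta:=I(\bar x:\bar y)-I(\bar x:\bar y|w).
\]
Then at least one of the following inequalities holds:
\[
\text{\rm(i)}\ \ \beta\lep0,\qquad
\text{\rm(ii)}\ \ \alpha\gep n,\qquad
\text{\rm(iii)}\ \ \gamma\gep dn,\qquad
\text{\rm(iv)}\ \ \alpha+\gamma/d\gep n+\beta .
\]
\end{theorem}

\begin{remark}
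For $m=0$, inequality (iv) reads
\[
C(x|y,w)+C(y|x,w)/d\lep I(x:y|w).
\]
The corresponding clause of~\cite[Theorem~1]{crz} is the same inequality without the second summand.
\end{remark}

\begin{proof}
We pass from complexities to counting in the usual way, cf.~\cite{cmrsv,crz}. Let $L_w$ be the set of left vertices $\bar x'$ with $C(\bar x'|w)\le C(\bar x|w)$, and let $R_w$ be the set of right vertices $\bar y'$ with $C(\bar y'|w)\le C(\bar y|w)$. Let $E_w$ be the set of edges between them.

We have $|L_w|<2^{C(\bar x|w)+1}$ and $|R_w|<2^{C(\bar y|w)+1}$. The set $E_w$ contains $(\bar x,\bar y)$ and can be enumerated given $w$ and $O(\log n)$ extra bits, so $C(\bar x,\bar y|w)\lep\log|E_w|$. Put $M:=2^{-m}|L_w|$ and $N:=2^{-m}|R_w|$. By typicality and the chain rule,
\begin{equation}\label{eq:sizes}
\begin{aligned}
\log M&\lep2n-\alpha-\beta,\\
\log N&\lep(d+1)n-\beta-\gamma,\\
\log\big(2^{-2m}|E_w|\big)&\gep(d+2)n-\alpha-\beta-\gamma .
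\end{aligned}
\end{equation}

We remove the private randomness by averaging. Choose $\omega,\omega'\in\{0,1\}^m$ uniformly and independently, and let
\[
P:=\{x':(x',\omega)\in L_w\},\qquad\cF:=\{y':(y',\omega')\in R_w\}.
\]
The random variables $|P|$ and $|\cF|$ are independent, with means $M$ and $N$. The mean of $\inc(P,\cF)$ is $2^{-2m}|E_w|$. All exponents in Theorem~\ref{th:inc} are at most $1$, so Jensen's inequality gives
\[
2^{-2m}|E_w|=O\Big(\frac{MN}{p}+N+M+M^{\frac{d+1}{2d+1}}N^{\frac{2d}{2d+1}}\Big).
\]
We now compare \eqref{eq:sizes} with the largest of these four terms.

\emph{Case 1:} the term $MN/p$. Then $(d+2)n-\alpha-\beta-\gamma\lep(d+2)n-\alpha-2\beta-\gamma$, which is (i).

\emph{Case 2:} the term $N$. Then $(d+2)n-\alpha-\beta-\gamma\lep(d+1)n-\beta-\gamma$, which is (ii).

\emph{Case 3:} the term $M$. Then $(d+2)n-\alpha-\beta-\gamma\lep2n-\alpha-\beta$, which is (iii).

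\emph{Case 4:} the last term. Then
\[
(2d+1)\big((d+2)n-\alpha-\beta-\gamma\big)\lep(d+1)(2n-\alpha-\beta)+2d\big((d+1)n-\beta-\gamma\big).
\]
This simplifies to $dn+d\beta\lep d\alpha+\gamma$, which is (iv).
\end{proof}

\begin{remark}
For the graph of Example~\ref{e:poly}, Theorem~\ref{th:main} implies both main theorems of~\cite{crz}. The first of them asserts that $\gamma\gep dn$ or $\alpha\gep\beta$. Since $\alpha\gep0$ and $\beta\lep n$, this follows from each of (i)--(iv). The conclusion of the second is that $\beta\lep0$ or $\alpha+\gamma\gep n$, and this also follows from each of (i)--(iv). The theorems of~\cite{crz} retain a wider scope: they apply to all finite fields, to other well-mixing graphs, and to growing $d$.
\end{remark}

\begin{remark}\label{rem:relativize}
The proof is unchanged if one more string, of any length, is added to the condition in all complexities, including those in the definition of a typical edge. The constants do not depend on this string. This covers public randomness and non-uniform protocols in the next two sections.
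\end{remark}

\section{Application: Communication for secret keys of arbitrary size}\label{s:key}

We use the model of~\cite{rz,gr,crz}. Alice and Bob follow a computable protocol, with any number of rounds, in which the transcript so far determines who speaks next. Their private random bits are included in the inputs $\bar x$ and $\bar y$. After the exchange of the transcript $t$, both compute the same string $z$. We measure the key by $C(z|t)$, its complexity for the eavesdropper. For a key that is secret in the usual sense, this is its length up to a logarithmic term.

We need the fact that communication cannot increase the mutual information.

\begin{lemma}[see~\cite{rz}]\label{l:transcript}
The transcript $t$ of a computable deterministic protocol on inputs $\bar x,\bar y$ satisfies $I(\bar x:\bar y|t)\lep I(\bar x:\bar y)$.
\end{lemma}

\begin{theorem}\label{th:key}
Let Alice and Bob hold the ends $\bar x$ and $\bar y$ of a typical edge of $\bar G$. Suppose that on these inputs Alice sends $a$ bits, Bob sends $b$ bits, and they agree on a key $z$ with $C(z|t)=k$. Then
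\[
k\lep0,\quad\text{or}\quad a\gep n,\quad\text{or}\quad b\gep dn,\quad\text{or}\quad a+b/d\gep n+k .
\]
The same is true with the information costs $I(t:\bar x|\bar y)$ and $I(t:\bar y|\bar x)$ in place of $a$ and $b$.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{th:main} with $w=(t,z)$. Bob can compute $z$ from $(\bar y,t)$, and he can recover $t$ from $\bar y$ and the bits sent by Alice. Hence
\[
\alpha\eqp I(t:\bar x|\bar y)\lep C(t|\bar y)\lep a .
\]
Symmetrically, $\gamma\eqp I(t:\bar y|\bar x)\lep b$.

Given $t$, the key is computable from either input. So adding $z$ to the condition decreases each of $C(\bar x|t)$, $C(\bar y|t)$, and $C(\bar x,\bar y|t)$ by $k$, up to $O(\log n)$. Together with Lemma~\ref{l:transcript}, this gives
\[
I(\bar x:\bar y|t,z)\eqp I(\bar x:\bar y|t)-k\lep I(\bar x:\bar y)-k,
\]
that is, $\beta\gep k$. The four alternatives now follow from (i)--(iv).
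\end{proof}

The second and third alternatives correspond to the one-way protocols described in~\cite{crz}. Alice may announce $x_1$, which makes $x_2$ a key of size $n$. Or Bob may announce all coefficients of $y$ except the constant term, which then becomes the key.

The next protocol shares the load between the parties. It is modeled on Elekes's grid of points and polynomials with small integer coefficients~\cite{elekes}.

\begin{proposition}\label{p:protocol}
For all integers $0\le k\le a\le n$ there is a deterministic protocol in which Alice sends $a+O(1)$ bits, Bob sends
\[
\sum_{i=1}^d\min\{n,\ k+i(n-a)\}+O(1)
\]
bits, and on every typical edge of $G$ they agree on a key $z$ of length at most $k+1$ with $C(z|t)\eqp k$.
\end{proposition}

\begin{proof}
We may assume that $k\ge\log d+2$, since otherwise the empty key will do. We identify $\F_p$ with $\{0,\dots,p-1\}$. Put $\rho:=n-a$ and $\sigma_i:=\max\{0,\,n-k-i\rho\}$.

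Alice writes $x_1=\xi+u$, where $\xi$ is a multiple of $2^\rho$ and $0\le u<2^\rho$. She sends $\xi$, using $a+1$ bits. Bob expands his polynomial as
\[
y(\xi+T)=g_0+g_1T+\dots+g_dT^d .
\]
For each $i\ge1$ he writes $g_i=g_i'+g_i''$, where $g_i'$ is a multiple of $2^{\sigma_i}$ and $0\le g_i''<2^{\sigma_i}$. He sends $g_i'$, using $n+1-\sigma_i$ bits. The key is $z:=\lfloor g_0/2^{n-k}\rfloor$.

Alice computes
\[
x_2-\sum_{i=1}^dg_i'u^i\equiv g_0+\sum_{i=1}^dg_i''u^i\pmod p .
\]
Each integer $g_i''u^i$ lies in $[0,2^{n-k})$. So Alice knows a cyclic interval of at most $d2^{n-k}<p/4$ residues that contains $g_0$. Bob also tells her whether $g_0<p/2$. This confines $g_0$ to an ordinary interval of at most that length, and $z$ to $d+1$ consecutive integers. Finally, Bob sends $z\bmod(d+1)$, and Alice learns $z$.

It remains to check secrecy. The transcript has length $(d+1)n-\rho-\sum_i\sigma_i+O(1)$. The pair $(x,y)$ can be recovered from $t$, $z$, $u$, the numbers $g_i''$, and the last $n-k$ bits of $g_0$. Therefore,
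\[
(d+2)n\lep C(x,y)\lep(d+1)n+C(z|t)+(n-k),
\]
and so $C(z|t)\gep k$.
\end{proof}

\begin{corollary}\label{cor:lines}
Let $d=1$ and $\log n\ll k\le n$. Up to logarithmic terms, a key of size $k$ can be obtained on typical inputs, with at most $a$ bits from Alice and at most $b$ bits from Bob, if and only if
\[
a\ge n,\quad\text{or}\quad b\ge n,\quad\text{or}\quad a+b\ge n+k.
\]
\end{corollary}

\begin{proof}
Necessity is Theorem~\ref{th:key}. The first two cases are covered by the one-way protocols. If $a,b<n$ and $a+b\ge n+k$, then $a>k$, and in Proposition~\ref{p:protocol} Bob sends $n+k-a+O(1)\le b+O(1)$ bits.
\end{proof}

\begin{remark}
For every $d$, the last inequality in Theorem~\ref{th:key} is the best linear one. Fix the ratio $k/n\in(0,1)$. Inside the box $a\le n$, $b\le dn$, the line $a+b/d=n+k$ has the endpoints $(n,dk)$ and $(k,dn)$. Let $\epsilon=\lfloor\sqrt n\rfloor$. With $a=n-\epsilon$, Proposition~\ref{p:protocol} gives $b=dk+O(\epsilon)$. With $a=k+\epsilon$, it gives $b\le dn-\epsilon+O(1)$. Thus both endpoints are reached, up to $o(n)$, by protocols for which the first three alternatives fail.
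\end{remark}

\begin{remark}\label{rem:subfield}
Theorems~\ref{th:main} and~\ref{th:key} do not extend to all finite fields. If the field has a subfield of size $2^{n/2}$, then for $d=1$ there is a protocol with $a\approx b\approx k\approx n/2$, see~\cite{rom}.
\end{remark}

\begin{remark}
For other inputs, whose mutual information is much smaller than their conditional complexities, one can use two-source extractors in place of incidence bounds. Let $\mathrm{Ext}:\{0,1\}^N\times\{0,1\}^N\to\{0,1\}^n$ have error $2^{-n}$ for min-entropy $\ell$. Join $(u,s)$ to $(v,s')$ when $s\oplus s'=\mathrm{Ext}(u,v)$. Splitting two sets of vertices $S,S'$ according to $s$ and $s'$, one sees that they span at most $2^{1-n}|S||S'|+2^{\ell+n}(|S|+|S'|)$ edges. The proofs above then show that a superlogarithmic key forces one of the parties to send $N-\ell-n-O(\log N)$ bits. Explicit extractors with exponentially small error for arbitrarily small constant entropy rate have recently been obtained by Li~\cite{li} and Lewko~\cite{lewko-ext}. This argument gives nothing when $C(x|y)\approx I(x:y)$, as in Example~\ref{e:poly}.
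\end{remark}

\section{Consequences for Shannon entropy}\label{s:shannon}

Now let $(\mathcal X,\mathcal Y)$ be a uniformly random edge of $G$. Consider an arbitrary protocol with finitely many public random bits and $\mathrm{poly}(n)$ private random bits. Alice and Bob output strings of length $O(n)$ that coincide with probability at least $1-\epsilon$. Denote by $\mathcal Z$ the output of Alice, and by $\mathcal T$ the transcript together with the public random bits.

\begin{corollary}\label{cor:shannon}
There is a constant $c$ with the following property. If in every run Alice sends at most $a\le n-c\log n$ bits and Bob sends at most $b\le dn-c\log n$ bits, then
\[
H(\mathcal Z|\mathcal T)\le\max\{0,\ a+b/d-n\}+O(\log n+\epsilon n).
\]
\end{corollary}

\begin{proof}
Add the description of the protocol and the public random bits to the condition in all complexities (Remark~\ref{rem:relativize}). Call a run \emph{good} if the outputs coincide and the inputs, together with the private random bits, form a typical edge of $\bar G$. A run is good with probability at least $1-\epsilon-1/n$.

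For a large enough $c$, the second and third alternatives of Theorem~\ref{th:key} are excluded. So in a good run the complexity of the key given the transcript is at most
\[
K:=\max\{0,\ a+b/d-n\}+O(\log n).
\]
Hence, for each value of $\mathcal T$, fewer than $2^{K+1}$ keys occur in good runs. Conditioning on whether the run is good, we get
\[
H(\mathcal Z|\mathcal T)\le1+(K+1)+(\epsilon+1/n)\cdot O(n).\qedhere
\]
\end{proof}

\appendix

\section{Proof of Lemma~\ref{l:lower}}

\begin{proof}
Let $c:=N-e$. The case $c=0$ is trivial, so assume that $c\ge1$. Take $c$ generic linear combinations $g_1,\dots,g_c$ of the members of $\cG$. Every component of $Z(g_1,\dots,g_c)$ that is not contained in $Z(\cG)$ has codimension $c$. Hence each $W_i$ is a component of $Z(g_1,\dots,g_c)$.

Choose generic linear coordinates $(u_1,\dots,u_e,v_1,\dots,v_c)$, and put $K:=\F(u_1,\dots,u_e)$. The projection of $W_i$ to the $u$-coordinates is finite, and $[\F(W_i):K]=\deg W_i$. In $K[v]$, the ideals $\fp_i$ generate distinct maximal ideals $\mathfrak m_i$, each of them minimal over $(g_1,\dots,g_c)$. Let
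\[
A:=\prod_iK[v]_{\mathfrak m_i}/(g_1,\dots,g_c).
\]
This is a finite-dimensional $K$-algebra and a direct factor of $K[v]/(g_1,\dots,g_c)$. Its quotient
\[
A':=\prod_iK[v]/\fq_iK[v]
\]
has dimension $\sum_i\ell_i\deg W_i$ over $K$.

\smallskip

\emph{Step 1: $A$ is spanned over $K$ by the monomials in $v$ of degree at most $ND$.} We use the classical Bezoutian. With a second set of variables $v'$, write
\[
g_i(v)-g_i(v')=\sum_{j=1}^cg_{ij}(v,v')\,(v_j-v'_j),\qquad\deg g_{ij}<D,
\]
and let $\Delta:=\det(g_{ij})$. By Cramer's rule, $(v_j-v_j')\Delta=0$ in $A\otimes_KA$ for all $j$. It follows that
\[
\mathfrak a:=\{(\mathrm{id}\otimes\lambda)(\Delta):\ \lambda\in\mathrm{Hom}_K(A,K)\}
\]
is closed under multiplication by each $v_j$, so it is an ideal of $A$. Its elements are represented by polynomials of degree at most $ND$. It is therefore enough to show that $\mathfrak a=A$.

Suppose that $\mathfrak a$ lies in a maximal ideal with residue field $K'$, and let $\zeta\in(K')^c$ be the image of $v$. Then $\Delta(\zeta,v')=0$ in $K'\otimes_KA$, and hence in its local factor
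\[
K'[v']_{(v'-\zeta)}/(g_1,\dots,g_c).
\]
This factor is Artinian, so $g_1,\dots,g_c$ is a regular sequence in the regular local ring $K'[v']_{(v'-\zeta)}$. Moreover, $g_i(v')=\sum_jg_{ij}(\zeta,v')(v'_j-\zeta_j)$.

We now use a theorem of Wiebe~\cite{wiebe}, see also~\cite[Section~2.3]{bh}. It states that if a maximal regular sequence in a regular local ring is expressed by a matrix in terms of a regular system of parameters, then the determinant of this matrix generates the socle of the quotient by the sequence. In particular, the determinant is non-zero in the quotient. Applied to $\Delta(\zeta,v')$, this gives a contradiction.

\smallskip

\emph{Step 2: counting monomials.} By Step~1, $A'$ has a $K$-basis that consists of $\sum_i\ell_i\deg W_i$ monomials in $v$ of degree at most $ND$. Multiply them by the $\binom{\nu-ND+e}{e}$ monomials in $u$ of degree at most $\nu-ND$. The products have degree at most $\nu$ and are linearly independent over $\F$ in $A'$. Hence they are linearly independent modulo $\fq_1\cap\dots\cap\fq_s$.
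\end{proof}

\end{document}
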